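\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem*{CLAIME}{Claim}
\theoremstyle{definition}
\newtheorem{RMK}[THM]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\trem}{trem}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\title{Horocycle trajectories in strata that are not recurrent}
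\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct translation surfaces whose horocycle trajectory leaves a neighborhood of its starting point forever, in both time directions. This answers a question of Chaika and Khalil. There are examples in every genus $g\geq 6$. For $g=13$ and $g\geq15$ there are examples without horizontal saddle connections, and these also give non-recurrent trajectories of the earthquake flow. The proofs use tremors of branched double covers and area exchange.
\end{abstract}

\maketitle

\section{Introduction}

Let $\HH=\HH(r_1,\dots,r_k)$ be the stratum of translation surfaces of genus $g$ whose singularities have orders $r_1,\dots,r_k$, where $\sum r_i=2g-2$. We write $\HH(1^{2g-2})$ for the principal stratum, in which all singularities are simple. The matrices
\[
u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix}
\qquad\text{and}\qquad
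g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix}
\]
act on $\HH$ and define the horocycle flow and the geodesic flow. We call $Y\in\HH$ \emph{recurrent} if $u_{s_n}Y\to Y$ along some sequence with $|s_n|\to\infty$. Thus $Y$ is not recurrent exactly when it has a neighborhood $V$ for which $\{s\in\R:u_sY\in V\}$ is bounded.

Two familiar classes of surfaces are recurrent. If $Y$ is a union of horizontal cylinders, then $u_s$ acts on their twists as a linear flow on a torus. If $Y$ is a Veech surface, then its trajectory is a unipotent orbit in a homogeneous space of finite volume, and every such orbit equidistributes in its closure \cite{Ratner}. Moreover, recurrence can never fail through escape to infinity, since no horocycle trajectory in a stratum diverges \cite{MW}.

Chaika and Khalil \cite[Question 1.12]{CK} ask whether every translation surface is recurrent. We show that the answer is no.

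\begin{THM}\label{thm:main}
Let $\HH$ be $\HH(1^{10})$, or any stratum with at least twelve simple singularities. Then $\HH$ contains a surface that is not recurrent. In particular, such surfaces exist in every genus $g\geq6$.
\end{THM}

These surfaces are disconnected by their horizontal saddle connections. Our second result shows that this feature is not needed.

\begin{THM}\label{thm:minimal}
If $g=13$ or $g\geq15$, then $\HH(1^{2g-2})$ contains a surface that has no horizontal saddle connections and is not recurrent.
\end{THM}

The closest earlier result for the horocycle flow is due to Chaika, Smillie and Weiss \cite[Theorem 1.3]{CSW}. Using deformations called tremors, they found a surface in $\HH(1,1)$ that is generic for a measure whose support does not contain it. As noted in \cite{CK}, its return times to a small neighborhood have density zero. Other failures of Ratner's theorems in strata appear in \cite{CSW,CKS}, and positive results for eigenform loci in \cite{BSW}.

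For the real Rel flow, Ospina \cite{Ospina} found trajectories in $\HH(1,1)$ that are neither divergent nor recurrent; see also \cite{Ospina2}. We take our strategy from his work. He shows that a return of a tremored double cover forces both the cover and the tremor cocycle to return, and he rules out the return of the cocycle by a lower bound on area exchange. In our setting we obtain such a lower bound at all times outside a polynomially sparse set. We then combine three covers whose exceptional sets have bounded intersection. (That a product of recurrent points need not be recurrent is classical in topological dynamics \cite[Chapter 9]{Furstenberg}.) Our method does not decide the question in genus $2\leq g\leq5$.

We record two consequences.

\begin{THM}\label{thm:locallyclosed}
In each stratum of Theorem \ref{thm:main} there is a horocycle orbit that is open in its closure but is not closed. The closures of its forward half, of its backward half and of the whole orbit are three different sets.
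\end{THM}

\begin{THM}\label{thm:earthquake}
If $g=13$ or $g\geq15$, then the earthquake flow on the bundle of unit length measured laminations over the moduli space of genus $g$ has a point that is not recurrent in either time direction. Its lamination is minimal and filling.
\end{THM}

Section \ref{sec:prelim} fixes notation and recalls tremors. In Section \ref{sec:exchange} we show that return times have small area exchange, and we count the times with small area exchange. Theorem \ref{thm:main} is proved in Section \ref{sec:nonrec}, Theorem \ref{thm:minimal} in Section \ref{sec:minimal}, and the two consequences in Section \ref{sec:consequences}.

\section{Preliminaries}\label{sec:prelim}

General references for this section are \cite{MT} and \cite[Section 2]{CSW}. We do not label singularities; a surface that is not recurrent remains so after labels are added. We do not normalize area, since rescaling commutes with $u_s$. The norm $|\cdot|$ on $\R^2$ is the maximum norm.

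\subsection{Straight-line flows and period coordinates}\label{sec:charts}

Let $X$ be a translation surface of genus at least two, with singular set $\Sigma$ and period class $\hol_X\in H^1(X,\Sigma;\R^2)$. For $z\in\R^2$, let $\Phi_z=\Phi^X_z$ move each point along the straight segment with holonomy $z$. This map is defined almost everywhere and preserves area. A function $f$ is \emph{horizontally invariant} if $f\circ\Phi_{(x,0)}=f$ almost everywhere, for each $x\in\R$. If $X$ has no horizontal saddle connections, then it is horizontally minimal: every infinite horizontal ray is dense.

Let $\Gamma=\Aut(X)$ be the finite group of translation automorphisms of $X$. Lifting from $X/\Gamma$, we get a $\Gamma$-invariant triangulation $\tau$ of $X$ by saddle connections. Put $\|\xi\|=\max_e|\xi(e)|$, where $e$ runs over the edges of $\tau$. Each class $\xi$ in a small ball $\WW$ around $\hol_X$ defines a surface, made of triangles with edge vectors $\xi(e)$. We call $\WW$ a \emph{chart}. We identify each surface of $\WW$ with $X$ by the \emph{comparison map}, which is affine on each triangle. In particular, functions on all these surfaces are viewed as functions on $X$.

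We use two standard facts. The first follows from proper discontinuity of the mapping class group action.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $\WW$ is small, every translation automorphism of a surface $X'\in\WW$ is isotopic to an element of $\Gamma$. This defines an injection $\Aut(X')\to\Gamma$.
\item\label{F2} If $X_n\to X$, any sequence of horizontal saddle connections $e_n\subset X_n$ of bounded length has a subsequence converging to a concatenation of horizontal saddle connections of $X$, and the lengths converge. In particular, having no horizontal saddle connection of length at most $L$ is an open condition.
\end{enumerate}

If $f\in L^\infty(X)$ is horizontally invariant, the bounded form $f\,\dd y$ is closed. It has Lipschitz local primitives, which are constant along horizontal segments. It therefore defines a class $\beta_f\in H^1(X,\Sigma;\R)$.

\begin{LEM}\label{lem:continuity}
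Let $X_n\to X'$ in $\WW$, let $z_n\to z$ in $\R^2$, and let $f_n$ be functions with $|f_n|\leq1$.
\begin{enumerate}[label=(\roman*)]
\item If $f_n\to f$ strongly (respectively weakly) in $L^2$, then $f_n\circ\Phi^{X_n}_{z_n}\to f\circ\Phi^{X'}_z$ strongly (respectively weakly).
\item If $f_n$ is horizontally invariant on $X_n$ and $f_n\to f$ weakly, then $f$ is horizontally invariant on $X'$ and $\beta_{f_n}\to\beta_f$.
\item On a horizontally minimal surface, the map $f\mapsto\beta_f$ is injective.
\end{enumerate}
\end{LEM}

\begin{proof}
Segments that avoid $\Sigma$ vary continuously with the surface, so $\Phi^{X_n}_{\pm z_n}\to\Phi^{X'}_{\pm z}$ almost everywhere. The area forms converge uniformly. Hence the operators of composition with these maps are uniformly bounded on $L^2$. They converge on continuous functions, and so they converge strongly. Their adjoints are the compositions with the inverse maps, up to factors tending uniformly to $1$, so the adjoints also converge strongly. This proves (i) and the invariance in (ii).

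In (ii), the forms $f_n\,\dd y$ on $X_n$ converge weakly to the form $f\,\dd y$ on $X'$. Their local primitives, normalized at a point, are uniformly Lipschitz, and therefore converge uniformly. So the periods converge.

For (iii), if $\beta_f=0$ then $f\,\dd y$ has a global Lipschitz primitive. It is constant on a dense leaf, so it is constant and $f=0$.
\end{proof}

\subsection{Tremors}\label{sec:tremors}

For bounded horizontally invariant $f$, the form $f\,\dd y$ is a non-atomic signed transverse measure. We need the following facts about its tremor, from \cite[Sections 4--6]{CSW}.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} The path $t\mapsto\trem_{t\beta_f}X$ is defined for all $t\in\R$. In period coordinates it is the straight line through $X$ with velocity $(\beta_f,0)$.
\item\label{T2} The surfaces on this path are related by homeomorphisms that are compatible with the markings and preserve the horizontal foliation and the transverse measure $\dd y$.
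\item\label{T3} We have $u_s\trem_{t\beta_f}X=\trem_{t\beta_f}u_sX$, where $f$ is carried to $u_sX$ by the affine map.
\end{enumerate}
By \ref{T2}, if $X$ has no horizontal saddle connections, neither do its tremors. Also by \ref{T2}, on every surface of the path $\beta_f$ is represented by a signed transverse measure dominated by $\|f\|_\infty\,\dd y$. Thus every saddle connection $e$ on any of these surfaces satisfies
\begin{equation}\label{eq:ac}
|\beta_f(e)|\leq\|f\|_\infty\,|\hol(e)|.
\end{equation}

\subsection{Colored surfaces and the slit construction}\label{sec:colored}

A \emph{colored surface} is a translation surface $X$ with a translation involution $\iota$ and a horizontally invariant measurable function $f:X\to\{\pm1\}$ such that $f\circ\iota=-f$. We usually omit $\iota$ and $f$ from the notation. Upper triangular matrices with positive diagonal act on colored surfaces. We define the \emph{area exchange} of a vector $z$ by
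\[
D_X(z)=\area\{p\in X:f(\Phi_zp)\neq f(p)\}.
\]
It satisfies $D_{bX}(bz)=\det(b)D_X(z)$ for every such matrix $b$. For $s\in\R$ and $\delta>0$, put
\[
E_X(s,\delta)=\sup_{|r|\leq\delta}D_{u_sX}(0,r)=\sup_{|r|\leq\delta}D_X(-rs,r).
\]

Given a colored surface $X$, let $\CC$ be the set of pairs $(X',f')$, where $X'$ lies in a fixed closed ball around $X$ in the $\iota$-invariant part of $\WW$, and $f'$ is a coloring of $(X',\iota)$. We measure distances using $\|\cdot\|$ for $X'$ and the $L^2$ norm for $f'$. By Lemma \ref{lem:continuity}, the metric space $\CC$ is complete, and $E_{X'}(s,\delta)$ is jointly continuous in $(X',f')$ and $s$. The same lemma gives $E_X(0,\delta)\to0$ as $\delta\to0$.

Convergence of colored surfaces always refers to this topology. It does not depend on the invariant triangulation. Indeed, along a convergent sequence, two choices of comparison maps differ by homeomorphisms that tend uniformly to the identity, with Jacobians tending uniformly to $1$.

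Suppose that two translation surfaces $X_1,X_2$ contain embedded segments with the same holonomy, away from the singularities. Call both segments $J$. Cutting along them and gluing crosswise gives a surface $X_1\#_JX_2$. It has two new simple singularities, joined by two homologous saddle connections that we call the \emph{sides} of the slit. Such a decomposition persists on nearby surfaces. Triangulating the pieces with the slits as edges shows that the result depends continuously on the pieces and on the positions of the slits. The same holds for functions on the pieces, in $L^2$. If the slit is horizontal, horizontally invariant functions on the pieces combine to give a horizontally invariant function.

\subsection{The locus $\E$}

Let $\E\subset\HH(1,1)$ consist of the double covers $M$ of tori $T=\R^2/\Lambda$ that are branched over two points, say the images of $0$ and $v$. A colored surface in $\E$ is understood to carry the deck involution. Put
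\[
\ell(M)=\min\{|z|:z\in\Lambda\cup(v+\Lambda),\ z\neq0\}.
\]
We use three terms for a colored surface $M\in\E$.
\begin{itemize}
\item $M$ is \emph{split} if $M=T\#_IT$ with $I$ horizontal, and the two copies of $T$ have colors $+1$ and $-1$.
\item $M$ is \emph{slow} if $\frac1t\log\ell(g_{-t}M)\to0$ as $t\to+\infty$.
\item $M$ is \emph{good} if it is slow and is a limit of split surfaces.
\end{itemize}
All three properties are preserved by upper triangular matrices $b$ with positive diagonal; for slowness, note that $g_{-t}bg_t$ stays in a compact set for $t\geq0$. If $M$ is slow, then $\Lambda\cup(v+\Lambda)$ contains no nonzero horizontal vector, so $M$ has no horizontal saddle connections.

\subsection{Continued fractions}\label{sec:cf}

For $\alpha\in\R$ let $\Lambda_\alpha=\Z(1,\alpha)+\Z(0,1)$. Suppose that $\alpha$ is irrational, with partial quotients $a_n$ and convergents $p_n/q_n$. Put $y_n=q_n\alpha-p_n$ and $w_n=(q_n,y_n)\in\Lambda_\alpha$. The numbers $y_n$ alternate in sign, and for $n\geq1$ we have \cite{Khinchin}
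\begin{gather}
\frac1{2q_{n+1}}<|y_n|<\frac1{a_{n+1}q_n},\qquad
a_{n+1}\leq\frac{q_{n+1}}{q_n}\leq a_{n+1}+1,\qquad
|y_n|\geq a_{n+2}|y_{n+1}|,\label{eq:cf}\\
(x,y)\in\Lambda_\alpha\setminus\{0\}\ \text{ and }\ |x|<q_{n+1}\quad\Longrightarrow\quad|y|\geq|y_n|.\label{eq:best}
\end{gather}

\section{The horocycle flow and area exchange}\label{sec:exchange}

This section has two results. The first is the analogue, for our purposes, of \cite[Proposition 4.3]{Ospina}, and it holds in any genus.

\begin{THM}\label{thm:criterion}
Let $(X,\iota,f)$ be a colored surface without horizontal saddle connections. For all sufficiently small $c>0$, the surface $Y=\trem_{c\beta_f}X$ has the following property. For every $\eps>0$ there are $\delta>0$ and a neighborhood $V$ of $Y$ such that
\[
u_sY\in V\quad\Longrightarrow\quad E_X(s,\delta)\leq\eps.
\]
\end{THM}

\begin{proof}
Let $\WW$ be a chart of radius $4r$ around $X$ that satisfies \ref{F1}. Take $c>0$ with $c(\|\hol_X\|+2r)\leq r$. By \eqref{eq:ac}, the surface $Y$ is represented by the class $\xi=\hol_X+c(\beta_f,0)$, at distance at most $r$ from $\hol_X$.

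Choose $\delta$ with $E_X(0,\delta)<\eps$. It suffices to show that $E_X(s_n,\delta)\to E_X(0,\delta)$ whenever $u_{s_n}Y\to Y$. Put $X_n=u_{s_n}X$, with the coloring $f_n$ induced by $f$.

\begin{CLAIME}
For large $n$, the surfaces $X_n$ can be represented in $\WW$ in such a way that $X_n\to X$ and $\beta_{f_n}\to\beta_f$.
\end{CLAIME}

Represent $u_{s_n}Y$ by classes $\xi_n\to\xi$ with $\|\xi_n-\hol_X\|\leq2r$. By \ref{T3}, the surface $u_{s_n}Y$ is the time $c$ point of the tremor path of $(X_n,f_n)$. Let $(\beta_n,0)$ be the velocity of this path at $\xi_n$. By \eqref{eq:ac} we have $c\|\beta_n\|\leq c\|\xi_n\|\leq r$. So the segment $\xi_n-t(\beta_n,0)$, $0\leq t\leq c$, stays in $\WW$, and by \ref{T1} it is the tremor path run backwards. Thus $X_n$ is represented by
\[
\eta_n=\xi_n-c(\beta_n,0),
\]
and in this representation $\beta_{f_n}=\beta_n$.

The groups $\Aut(X_n)$ and $\Gamma=\Aut(X)$ have the same order, because $X_n=u_{s_n}X$. Hence the injection in \ref{F1} is a bijection. It follows that $\Gamma$ fixes $\eta_n$, and that some element of $\Gamma$ sends $\beta_n$ to $-\beta_n$. Let $\Pi$ denote averaging over $\Gamma$ in cohomology. Then $\Pi\eta_n=\eta_n$ and $\Pi\beta_n=0$, and likewise $\Pi\hol_X=\hol_X$ and $\Pi\beta_f=0$. Therefore
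\[
\eta_n=\Pi\xi_n\longrightarrow\Pi\xi=\hol_X
\qquad\text{and}\qquad
c(\beta_n,0)=\xi_n-\eta_n\longrightarrow c(\beta_f,0).
\]
This proves the claim.

By Lemma \ref{lem:continuity}(ii), every weak limit point of $(f_n)$ is horizontally invariant on $X$ and has class $\beta_f$. By part (iii) it equals $f$. So $f_n\to f$ weakly. Since $|f_n|=|f|=1$, the convergence is strong. Part (i) now gives
\[
E_X(s_n,\delta)=E_{X_n}(0,\delta)\longrightarrow E_X(0,\delta).\qedhere
\]
\end{proof}

The second result says that for slow surfaces in $\E$ the area exchange is rarely small.

\begin{THM}\label{thm:count}
There is an absolute constant $\eps_0>0$ with the following property. For a colored surface $M\in\E$ covering a torus $T$, and for $\delta>0$, let
\[
R_\delta(M)=\{s\in\R:E_M(s,\delta)\leq\eps_0\area(T)\},\qquad
\NN_\delta(M)=\{\lfloor s\rfloor:s\in R_\delta(M)\}.
\]
If $M$ is slow, then $\#\bigl(\NN_\delta(M)\cap[-S,S]\bigr)=O(S^{5/8})$ as $S\to\infty$, with a constant depending on $M$ and $\delta$.
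\end{THM}

These sets increase as $\delta$ decreases. For $d_\mu=\diag(\mu,1)$ with $\mu>0$, we have $D_{d_\mu M}(-rs,r)=\mu D_M(-rs/\mu,r)$, and hence
\begin{equation}\label{eq:scaling}
R_\delta(d_\mu M)=\mu R_\delta(M).
\end{equation}
So we may assume that $\area(T)=1$, and we do so for the rest of this section.

We begin with a lower bound on area exchange. It is a quantitative form, for these covers, of Masur's criterion \cite{Masur92}.

\begin{LEM}\label{lem:square}
If $M\in\E$ is colored and $\ell(M)\geq2\rho$, then $D_M(0,\rho)\geq2\rho^2$.
\end{LEM}

\begin{proof}
The square $(-\rho,\rho)^2$ embeds in $T$, and the only branch point it contains is its center. Let $p\in M$ lie over the quadrant $(-\rho,0)^2$, and put $p'=\Phi_{(\rho,0)}p$. Consider the two paths from $p$ that go right and then up, or up and then right, by a distance $\rho$ each time. Their projections enclose the branch point, so
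\[
\Phi_{(0,\rho)}p'=\iota\,\Phi_{(\rho,0)}\Phi_{(0,\rho)}p.
\]
For almost every $p$ we get $f(\Phi_{(0,\rho)}p')=-f(\Phi_{(0,\rho)}p)$, while $f(p')=f(p)$. Thus exactly one of $p$ and $p'$ changes color under $\Phi_{(0,\rho)}$. The points $p$ fill a set of area $2\rho^2$, and $p\mapsto p'$ carries it to a disjoint set, preserving area.
\end{proof}

Small area exchange will therefore keep a long geodesic segment inside the region where $\ell$ is small. We count such segments with a height function. The method comes from \cite{EMM,EM}, and its use for covering estimates from \cite{KKLM,AAEKMU}. We prove the discrete version that we need.

Let $\kappa=4/5$. Fix an integer $B\geq2$ such that $24B^{3/5}+2\leq B^{61/100}$, and put
\[
Q=\sqrt B,\qquad K=B(2Q)^\kappa,\qquad A=\diag(Q^{-1},Q),\qquad P_j=u_jA^{-1}\quad(0\leq j<B).
\]
For $M\in\E$ define
\[
\psi_1(M)=\max_{w\in\Lambda\setminus\{0\}}|w|^{-\kappa},\qquad
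\psi_2(M)=\max_{z\in v+\Lambda}|z|^{-\kappa},\qquad
\psi=\psi_1+K^{-1}\psi_2.
\]
Then $K^{-1}\ell^{-\kappa}\leq\psi\leq2\ell^{-\kappa}$.

\begin{LEM}\label{lem:height}
If $\psi(M)\geq K$, then $\sum_{j=0}^{B-1}\psi(P_jM)\leq B^{61/100}\psi(M)$.
\end{LEM}

\begin{proof}
We have $P_j(x,y)=(Qx+jy/Q,\,y/Q)$ and $P_j^{-1}(x,y)=((x-jy)/Q,\,Qy)$. In particular $|P_jz|\geq|z|/Q$. We first show that
\begin{equation}\label{eq:vector}
\sum_j|P_jz|^{-\kappa}\leq24B^{3/5}|z|^{-\kappa}\qquad(z\neq0).
\end{equation}
Assume that $z=(x,y)$ has norm $1$. If $|y|\leq1/2$, then $|x|=1$ and $|P_jz|\geq Q/2$, so the sum is at most $2B^{3/5}$. If $|y|>1/2$, then $|P_jz|\geq(2Q)^{-1}\max\{|j+Bx/y|,1\}$, so the sum is at most
\[
(2Q)^\kappa\Bigl(2+2\sum_{i=1}^Bi^{-4/5}\Bigr)\leq2B^{2/5}\cdot12B^{1/5}.
\]
This proves \eqref{eq:vector}.

Let $w$ and $z$ realize $\psi_1(M)$ and $\psi_2(M)$. If $w'\in\Lambda$ is not a multiple of $w$, then $1\leq|\det(w,w')|\leq2|w'|^2$, so $|w'|\geq1/2$. If $z'\in v+\Lambda$ and $z'\neq z$, then $2|z'|\geq|z'-z|\geq|w|$. Consequently,
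\[
\psi_1(P_jM)\leq|P_jw|^{-\kappa}+(2Q)^\kappa,\qquad
\psi_2(P_jM)\leq|P_jz|^{-\kappa}+(2Q)^\kappa\psi_1(M).
\]
Summing over $j$ and using \eqref{eq:vector}, we obtain
\[
\sum_j\psi(P_jM)\leq24B^{3/5}\psi(M)+K+\psi_1(M)\leq(24B^{3/5}+2)\psi(M).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Define $\rho$ by $(4\rho)^{-\kappa}=K^2$, and let $\eps_0=\rho^2$. Choose $n_0\geq0$ with $\rho Q^{-n_0}\leq\delta$. For $s\in R_\delta(M)$ and $n\geq n_0$,
\[
D_{A^nu_sM}(0,\rho)=D_{u_sM}(0,\rho Q^{-n})\leq\rho^2.
\]
By Lemma \ref{lem:square}, it follows that $\ell(A^nu_sM)<2\rho$.

For $m\in\Z$ put $M_{n,m}=u_mA^nM$. Since $Au_sA^{-1}=u_{s/B}$, we have
\begin{equation}\label{eq:tree}
P_jM_{n,m}=M_{n-1,Bm+j}.
\end{equation}
Also, if $s\in[mB^n,(m+1)B^n)$, then $A^nu_sM=u_\theta M_{n,m}$ for some $\theta\in[0,1)$.

Fix $N>n_0$. For $n_0\leq n\leq N$, let $G_n$ be the set of $m\in\Z$ for which $[mB^n,(m+1)B^n)$ meets $R_\delta(M)\cap[-B^N,B^N)$. Put
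\[
\Psi_n=\sum_{m\in G_n}\psi(M_{n,m}).
\]
For $m\in G_n$ the preceding remarks give $\ell(M_{n,m})<4\rho$, so $\psi(M_{n,m})\geq K\geq1$. Every element of $G_{n-1}$ has the form $Bm+j$ with $m\in G_n$ and $0\leq j<B$. Hence \eqref{eq:tree} and Lemma \ref{lem:height} give $\Psi_{n-1}\leq B^{61/100}\Psi_n$ for $n_0<n\leq N$.

Finally, $G_N\subset\{-1,0\}$ and $A^N=g_{-N\log Q}$. Since $M$ is slow, $\Psi_N\leq B^{o(N)}$. Therefore
\[
\#\bigl(\NN_\delta(M)\cap[-B^N,B^N)\bigr)\leq B^{n_0}\,\#G_{n_0}\leq B^{n_0}\Psi_{n_0}\leq B^{61N/100+o(N)}.
\]
The theorem follows because $61/100<5/8$.
\end{proof}

\section{Non-recurrence of the horocycle flow}\label{sec:nonrec}

The proof of Theorem \ref{thm:main} needs two more lemmas. The first supplies slow surfaces. It is a version of Veech's construction of non-ergodic skew products \cite{Veech69}; see also \cite{MT}. Each step lengthens a horizontal slit by $2q_n$, as in \cite[Lemma 3.3]{Ospina}.

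\begin{LEM}\label{lem:good}
Every split surface is a limit of good surfaces.
\end{LEM}

\begin{proof}
After applying an upper triangular matrix, we may assume that the surface is $T\#_IT$, where $T=\R^2/\Lambda_\alpha$ and $I$ is the projection of $[0,L]\times\{0\}$. After an arbitrarily small change of $\alpha$, we may also assume that $\alpha$ is irrational and that $a_n=n^2$ for all large $n$.

Fix a large $N$. For $m\geq N$ put
\[
L_m=L+2\sum_{N\leq n<m}q_n,\qquad b_m=-2\sum_{N\leq n<m}y_n.
\]
Then $(L_m,0)\equiv(L,b_m)$ modulo $\Lambda_\alpha$. The numbers $b_m$ satisfy $|b_m|\leq2|y_N|$ and converge to a limit $b_\infty$. Let $I_m\subset T$ be the projection of $[0,L_m]\times\{0\}$, which is embedded since $\alpha$ is irrational. For $N\leq m\leq\infty$, let $V_m$ be the projection of the vertical segment from $(L,0)$ to $(L,b_m)$.

Let $\Delta_n$ be the projection to $T$, as a $2$-chain, of the triangle with vertices
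\[
(L_n,0),\qquad(L_{n+1},0),\qquad(L_{n+1},2y_n).
\]
Its area is $2q_n|y_n|<2/a_{n+1}$. Its hypotenuse has holonomy $2w_n$, so it runs twice around a closed geodesic and vanishes modulo $2$. Thus $\partial\Delta_n=I_n+I_{n+1}+V_n+V_{n+1}$ modulo $2$, and
\[
\partial(\Delta_N+\dots+\Delta_{m-1})=I_m+I+V_m\pmod2.
\]
Let $\chi_m:T\to\{\pm1\}$ be $-1$ exactly where $\Delta_N+\dots+\Delta_{m-1}$ has odd multiplicity. Exchanging the two sheets over this set identifies the split surface $T\#_{I_m}T$ with two copies of $T$ glued crosswise along $I\cup V_m$. On these two copies the coloring is $\chi_m$ and $-\chi_m$.

The areas of the triangles are summable. So $\chi_m$ converges in $L^2$ to a function $\chi$ with values $\pm1$, and $\chi=1$ outside a set of area at most $\sum_{n\geq N}2/a_{n+1}$. The branch points $(L,b_m)$ also converge. Hence the split surfaces $T\#_{I_m}T$ converge to the surface $M$ glued along $I\cup V_\infty$, with the function $\pm\chi$. This function is a coloring by Lemma \ref{lem:continuity}(ii). As $N\to\infty$ we have $b_\infty\to0$ and $\chi\to1$, so $M$ tends to $T\#_IT$.

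It remains to prove that $M$ is slow. Here $v=(L,b_\infty)$, and $v+\Lambda_\alpha$ contains the points
\[
z_m=\Bigl(L_m,\,-2\sum_{n\geq m}y_n\Bigr)\qquad(m\geq N).
\]
The second coordinate of $z_m$ has absolute value at most $2|y_m|$. We claim that for large $n$ the box
\[
\{(x,y):|x|<q_n,\ |y|<|y_n|/2\}
\]
contains no nonzero point of $\Lambda_\alpha\cup(v+\Lambda_\alpha)$. For $\Lambda_\alpha$ this is \eqref{eq:best}. Suppose that $z\in v+\Lambda_\alpha$ is in the box. Then $z-z_{n+1}\in\Lambda_\alpha$ is nonzero, since $L_{n+1}>2q_n$. By \eqref{eq:cf} we have $L_{n+1}=O(q_n)$, so for large $n$ the coordinates of $z-z_{n+1}$ are bounded by
\[
q_n+L_{n+1}<q_{n+1}\qquad\text{and}\qquad\tfrac12|y_n|+2|y_{n+1}|<|y_n|.
\]
This contradicts \eqref{eq:best} and proves the claim.

If $q_{n-1}\leq e^t\leq q_n$ and $n$ is large, applying $g_{-t}$ to the box gives
\[
\ell(g_{-t}M)\geq\tfrac12q_{n-1}|y_n|\geq\frac{q_{n-1}}{4q_{n+1}}\geq\frac1{8n^4}.
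\]
Since $n=O(t)$, and $\ell$ is bounded above when $\area(T)=1$, the surface $M$ is slow.
\end{proof}

\begin{RMK}
Apply Theorems \ref{thm:criterion} and \ref{thm:count} to a good surface. We get $Y\in\HH(1,1)$ and a neighborhood $V$ of $Y$ such that $\{s\in[-S,S]:u_sY\in V\}$ has measure $O(S^{5/8})$. So already in genus two, density zero improves to a power saving.
\end{RMK}

Call a finite family $M_1,\dots,M_k$ of slow surfaces \emph{independent} if, for every $\delta>0$ and every set $F$ of one, two or three indices,
\begin{equation}\label{eq:independent}
\sum_{n\in\bigcap_{i\in F}\NN_\delta(M_i)}(1+|n|)^{\frac{\#F}3-1}<\infty.
\end{equation}
For $\#F=1$ this always holds, by Theorem \ref{thm:count} and the inequality $5/8<2/3$. For $\#F=3$ it implies that $\bigcap_{i\in F}R_\delta(M_i)$ is bounded.

\begin{LEM}\label{lem:independent}
Let $M_1,\dots,M_k$ be independent and let $M$ be slow. Then the family $M_1,\dots,M_k,d_\mu M$ is independent for almost every $\mu\in[1/2,2]$.
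\end{LEM}

\begin{proof}
By monotonicity it is enough to treat countably many $\delta$, so fix one. Let $|n|\geq10$. If $n\in\NN_\delta(d_\mu M)$, then by \eqref{eq:scaling} there is $m\in\NN_\delta(M)$ with $|\mu m-n|\leq3$. This forces $|n|/4\leq|m|\leq4|n|$. By Theorem \ref{thm:count} there are $O(|n|^{5/8})$ such $m$, and each confines $\mu$ to an interval of length $6/|m|$. Hence
\[
\operatorname{Leb}\{\mu\in[1/2,2]:n\in\NN_\delta(d_\mu M)\}\leq C(1+|n|)^{-3/8}\leq C(1+|n|)^{-1/3}
\]
for a constant $C$, and after enlarging $C$ this holds for all $n\in\Z$.

Let $F\subset\{1,\dots,k\}$ have one or two elements, and put $\NN=\bigcap_{i\in F}\NN_\delta(M_i)$. Then
\[
\int_{1/2}^2\ \sum_{n\in\NN\cap\NN_\delta(d_\mu M)}(1+|n|)^{\frac{\#F+1}3-1}\,\dd\mu
\leq C\sum_{n\in\NN}(1+|n|)^{\frac{\#F}3-1}<\infty.
\]
So the integrand is finite for almost every $\mu$, which gives the new cases of \eqref{eq:independent}.
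\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:good} and \ref{lem:independent}, there are independent slow surfaces $M_1,M_2,M_3$. Let $Y_1,Y_2,Y_3\in\HH(1,1)$ be tremors of them as in Theorem \ref{thm:criterion}. They have no horizontal saddle connections. For $\HH=\HH(1^{10})$, form the chain
\[
Y=Y_1\#_{J_1}Y_2\#_{J_2}Y_3.
\]
For $\HH=\HH(1^{12},r_1,\dots,r_j)$, form
\[
Y=Y_1\#_{J_1}Y_2\#_{J_2}Y_3\#_{J_3}Y_4,
\]
where $Y_4\in\HH(r_1,\dots,r_j)$ has no horizontal saddle connections, or is a horizontally minimal torus if $j=0$. We take the slits horizontal, with distinct lengths in $(1,2)$, and place them on distinct nonsingular leaves. Then $Y\in\HH$, and its only horizontal saddle connections are the sides of the slits.

Suppose that $u_{s_n}Y\to Y$. The horizontal saddle connections of $u_{s_n}Y$ have the same lengths as those of $Y$. A concatenation of two or more horizontal saddle connections of $Y$ has length greater than $2$. So by \ref{F2}, for large $n$ each horizontal saddle connection of $u_{s_n}Y$ is the continuation of a horizontal saddle connection of $Y$ of the same length.

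Take a triangulation of $Y$ that contains the sides of the slits, and continue it to $u_{s_n}Y$. Undoing the gluings, we see that the pieces $u_{s_n}Y_i$ converge to the pieces of $Y$. Each piece is determined by the set of lengths of its slits. Therefore
\[
u_{s_n}Y_i\longrightarrow Y_i\qquad(i=1,2,3).
\]
By Theorem \ref{thm:criterion}, there is $\delta>0$ such that $s_n\in R_\delta(M_1)\cap R_\delta(M_2)\cap R_\delta(M_3)$ for all large $n$. This intersection is bounded, so $Y$ is not recurrent.
\end{proof}

\section{Non-recurrence without horizontal saddle connections}\label{sec:minimal}

Theorem \ref{thm:minimal} will follow from the next statement.

\begin{THM}\label{thm:limit}
If $g=13$ or $g\geq15$, there is a colored surface $X\in\HH(1^{2g-2})$ without horizontal saddle connections such that, for every $\delta>0$, the set $\{s:E_X(s,\delta)\leq\eps_0/2\}$ is bounded.
\end{THM}

We obtain $X$ as a limit of surfaces with longer and longer slits, in the spirit of \cite{CM}. We use at least four pieces from $\E$ and modify one at a time. The three or more that are left alone control all large times.

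Fix $h\geq1$ and $k\geq4$. A \emph{flower} is a colored surface built from the following data:
\begin{itemize}
\item a surface $H$ of genus $h$, the \emph{center}, all of whose singularities are simple, with disjoint embedded horizontal segments $J_1,\dots,J_k$ of lengths $L_1,\dots,L_k$ that avoid the singularities;
\item colored surfaces $M_1,\dots,M_k\in\E$, the \emph{petals}, covering tori $T_1,\dots,T_k$;
\item horizontal segments $J_i^+\subset M_i$ of length $L_i$ that avoid the singularities and project injectively to $T_i$.
\end{itemize}
Take two copies $H^+$ and $H^-$ of $H$, with constant colors $+1$ and $-1$. For each $i$, glue $J_i\subset H^+$ crosswise to $J_i^+$, and glue $J_i\subset H^-$ crosswise to $J_i^-=\iota J_i^+$. The involution exchanges $H^+$ and $H^-$ and is the deck involution on each petal. A flower has $2(2h-2)+6k$ singularities, all simple, so its genus is $2h+3k-1$. Taking $k=4$ or $k=5$ gives genus $13$ and every genus $g\geq15$.

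\begin{LEM}\label{lem:petal}
Let $X$ be a flower with $\area(T_i)>1$. If $E_X(s,\delta)\leq\eps_0/2$, then $s\in R_{\delta'}(M_i)$, where $\delta'=\min\{\delta,\eps_0/(4L_i)\}$.
\end{LEM}

\begin{proof}
The maps $\Phi_{(-rs,r)}$ of $X$ and of $M_i$ agree at every point of $M_i$ whose trajectory misses $J_i^+\cup J_i^-$. The other points fill an area of at most $2L_i|r|$. So for $|r|\leq\delta'$,
\[
D_{M_i}(-rs,r)\leq D_X(-rs,r)+2L_i|r|\leq\eps_0\leq\eps_0\area(T_i).\qedhere
\]
\end{proof}

We call a flower \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} its petals are good and independent, and $\area(T_i)>1$ for all $i$;
\item\label{A2} its only horizontal saddle connections are the sides of the slits.
\end{enumerate}
If \ref{A1} holds, we can achieve \ref{A2} by an arbitrarily small perturbation that changes neither the petals nor the lengths $L_i$. First perturb $H$ so that it has no horizontal saddle connections and no closed horizontal leaves. Then move the segments $J_i$ onto distinct nonsingular leaves, and move each $J_i^+$ so that it projects into a leaf of $T_i$ missing the branch points. This leaf is not closed, since $M_i$ is slow. In particular, admissible flowers exist, by Lemmas \ref{lem:good} and \ref{lem:independent}.

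\begin{PROP}\label{prop:perturb}
Let $X$ be an admissible flower, let $1\leq i\leq k$ and let $L>0$. Then $X$ is a limit of admissible flowers $X'$ with $L_i'>L$, and with $M_j'=M_j$ and $L_j'=L_j$ for all $j\neq i$.
\end{PROP}

\begin{proof}
Assume that $i=1$. We perturb the colored surface in three steps, each of which can be made arbitrarily small. None of them changes $M_j$ or $L_j$ for $j\geq2$, and all of them keep $\area(T_1)>1$.

\smallskip
\emph{Step 1: splitting the first petal.} Since $M_1$ is good, it is the limit of split surfaces $M^{(n)}$. Let $p$ be the left endpoint of $J_1^+$. The set $\{f=1\}\subset M_1$ is horizontally invariant and has positive area, and $M_1$ is horizontally minimal. So this set meets every neighborhood of $p$ in positive area. The colorings converge in $L^2$, and hence there are points $p_n\in M^{(n)}$, with $p_n\to p$, that lie on nonsingular leaves in the torus of color $+1$. Replace $M_1$ by $M^{(n)}$, and replace $J_1^+$ by the horizontal segment of length $L_1$ starting at $p_n$. The resulting flowers converge to $X$.

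\smallskip
\emph{Step 2: lengthening the first slit.} By Step 1, we may assume that $M_1=T_1\#_IT_1$ is split and that $J_1^+$ lies in the copy of color $+1$, away from $I$. Put
\[
Z=H\#_{J_1}T_1\in\HH(1^{2h}).
\]
The flower can be rebuilt from $Z$ as follows. Take two copies of $Z$ with constant colors $\pm1$, glue them to each other along $I$, and attach $M_2,\dots,M_k$ along the copies of $J_2,\dots,J_k$.

The same recipe applies to any surface near $Z$, equipped with horizontal segments that are near $I,J_2,\dots,J_k$ and have the same lengths. All the gluings in the recipe are horizontal, so it produces a colored surface, and this surface depends continuously on the data. Note that $J_1$ need not remain horizontal.

The geodesic flow preserves a finite measure of Lebesgue class on each level set of area \cite{Masur82,Veech82}. By Poincar\'e recurrence, there is a surface $Z'$, arbitrarily close to $Z$ and without horizontal saddle connections, such that $g_{-t_n}Z'\to Z'$ for some $t_n\to\infty$. Choose horizontal segments $I',J_2',\dots,J_k'$ on $Z'$ as in the recipe.

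Being close to $Z$, the surface $Z'$ is the connected sum of a surface of genus $h$ and a torus of area greater than $1$, along a slit with holonomy $(x,y)$, where $x>0$. For large $n$ the same is true of $g_{-t_n}Z'$, with holonomy $(x^{(n)},y^{(n)})\to(x,y)$. Applying $g_{t_n}$, we find such a decomposition of $Z'$ along a slit with holonomy $(e^{t_n}x^{(n)},e^{-t_n}y^{(n)})$. Put
\[
Z_n=\begin{pmatrix}1&0\\-e^{-2t_n}y^{(n)}/x^{(n)}&1\end{pmatrix}Z'.
\]
Then $Z_n\to Z'$ and $Z_n=H^{(n)}\#_{J^{(n)}}T^{(n)}$. Here $T^{(n)}$ is a torus of area greater than $1$, and $J^{(n)}$ is horizontal with length tending to infinity.

Choose one side of $J^{(n)}$. Along a subsequence, its initial segments of any fixed length converge to the initial segments of one horizontal separatrix of $Z'$. That separatrix is dense. So every point of $Z'$ is a limit of points on the chosen sides, and each of these sides borders both $H^{(n)}$ and $T^{(n)}$.

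A nonsingular horizontal leaf of $Z_n$ stays in one of the two pieces. We can therefore choose segments on nonsingular horizontal leaves of $Z_n$ that converge to $I',J_2',\dots,J_k'$ and have the same lengths, with the first in $T^{(n)}$ and the others in $H^{(n)}$. Apply the recipe to these data. For large $n$ the result is a flower with center $H^{(n)}$, whose first petal is a split cover of $T^{(n)}$ and whose first slit $J^{(n)}$ is longer than $L$.

\smallskip
\emph{Step 3: restoring admissibility.} By Lemma \ref{lem:good}, we can replace the first petal by a nearby good surface $M$. By Lemma \ref{lem:independent}, we can then replace $M$ by $d_\mu M$, with $\mu$ near $1$, so that $d_\mu M,M_2,\dots,M_k$ are independent. In both replacements we carry $J_1^+$ along as a horizontal segment of the same length, which is possible because it is compact and avoids the singularities. Now \ref{A1} holds, and one more perturbation gives \ref{A2}.
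\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $X_1$ be an admissible flower of genus $g$, and let $\CC$ be the complete metric space of colored surfaces around $X_1$ from Section \ref{sec:colored}. Let $\VV_1$ be a small closed ball centered at $X_1$. Define $i_n\in\{1,\dots,k\}$ by $i_n\equiv n\pmod k$. We construct admissible flowers $X_n$, nested closed balls $\VV_n$ centered at $X_n$, and increasing numbers $S_n\geq n$.

Suppose that $X_n$ has been chosen, and that it lies in the interior of $\VV_{n-1}$ if $n\geq2$. It has at least three independent petals with indices different from $i_n$. By Lemma \ref{lem:petal}, we can choose $S_n$ so large that the following holds.
\begin{enumerate}[label=$(*)_n$,leftmargin=3em]
\item Every flower $X'$ that has the same petals $M_j$ and lengths $L_j$ as $X_n$ for all $j\neq i_n$ satisfies $E_{X'}(s,1/n)>\eps_0/2$ for all $|s|\geq S_n$.
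\end{enumerate}
If $n\geq2$, the previous stage will have ensured that $(*)_{n-1}$ applies to $X_n$. By the continuity of $E$ and compactness, there is then a closed ball $\VV_n\subset\VV_{n-1}$, centered at $X_n$ and of radius at most $1/n$, such that
\begin{equation}\label{eq:window}
E_{X'}\bigl(s,\tfrac1{n-1}\bigr)>\eps_0/2\qquad\text{for }X'\in\VV_n\text{ and }S_{n-1}\leq|s|\leq S_n.
\end{equation}
By \ref{A2} and \ref{F2}, we may also require that no surface in $\VV_n$ has a horizontal saddle connection of length at most $\frac12\min_jL_j(X_n)$. To finish the stage, apply Proposition \ref{prop:perturb} with $i=i_n$ and $L=n$ to choose $X_{n+1}$ in the interior of $\VV_n$. Then $(*)_n$ applies to $X_{n+1}$.

Let $X$ be the common point of the balls $\VV_n$. Every slit is replaced once in any $k$ consecutive stages, so $\min_jL_j(X_n)\to\infty$. Thus $X$ has no horizontal saddle connections. Given $\delta>0$, choose $m\geq1/\delta$. Since $E_X(s,\delta)$ is nondecreasing in $\delta$, the inequalities \eqref{eq:window} for $n>m$ show that $E_X(s,\delta)>\eps_0/2$ whenever $|s|\geq S_m$.
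\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
Let $X$ be given by Theorem \ref{thm:limit}. Apply Theorem \ref{thm:criterion} with $\eps=\eps_0/2$ to obtain a tremor $Y$, a number $\delta$ and a neighborhood $V$. Then $\{s:u_sY\in V\}$ is contained in the bounded set $\{s:E_X(s,\delta)\leq\eps_0/2\}$. By \ref{T2}, the surface $Y$ has no horizontal saddle connections.
\end{proof}

\section{Orbit closures and the earthquake flow}\label{sec:consequences}

Let $\Omega(Y)$ be the set of limits of sequences $u_{s_n}Y$ with $|s_n|\to\infty$. It is closed and invariant under the horocycle flow. If $Y$ is not recurrent, then $\Omega(Y)$ is disjoint from the orbit of $Y$.

\begin{proof}[Proof of Theorem \ref{thm:locallyclosed}]
Let $Y$ be given by Theorem \ref{thm:main}. Its orbit closure is the disjoint union of the orbit and the closed set $\Omega(Y)$, so the orbit is open in its closure. The trajectory does not diverge \cite{MW}, so $\Omega(Y)\neq\emptyset$ and the orbit is not closed. Finally, $s\mapsto u_sY$ is injective, and the closure of each half of the orbit meets the orbit only in that half.
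\end{proof}

For the earthquake flow we use two results of Calderon and Farre. Write $(\sigma,\lambda)$ for a hyperbolic surface of genus $g$ with a measured geodesic lamination of length one. Extending work of Mirzakhani \cite{Mirzakhani}, they construct in \cite{CF1} a bijection $\OO$ from the moduli space of such pairs to the moduli space of unit area quadratic differentials. It conjugates the earthquake flow to the horocycle flow, and the horizontal foliation of $\OO(\sigma,\lambda)$ corresponds to $\lambda$. The map $\OO$ is not continuous. However, by \cite[Theorem A]{CF2}, if $(\sigma_n,\lambda_n)\to(\sigma,\lambda)$ and the supports of $\lambda_n$ converge to the support of $\lambda$ in the Hausdorff topology, then $\OO(\sigma_n,\lambda_n)\to\OO(\sigma,\lambda)$.

\begin{proof}[Proof of Theorem \ref{thm:earthquake}]
Take $Y$ from Theorem \ref{thm:minimal}, rescaled to have area one, and let $Y^2$ be the square of its abelian differential. Put $(\sigma,\lambda)=\OO^{-1}(Y^2)$. The horizontal foliation of $Y$ has no saddle connections and has $2g-2$ singularities with four prongs each. So $\lambda$ is minimal and filling, and $\sigma\setminus\lambda$ consists of $2g-2$ ideal quadrilaterals.

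Suppose that the earthquake trajectory converges to $(\sigma,\lambda)$ along times $s_n$ with $|s_n|\to\infty$. Choose marked representatives $(\sigma_n,\lambda_n)\to(\sigma,\lambda)$ of these points. After passing to a subsequence, the supports of $\lambda_n$ have a Hausdorff limit $\lambda'$, which is a geodesic lamination containing the support of $\lambda$.

\begin{CLAIME}
The lamination $\lambda'$ is the support of $\lambda$.
\end{CLAIME}

An earthquake is an isometry on each complementary region of its lamination. So there are bijective local isometries $\phi_n:\sigma\setminus\lambda\to\sigma_n\setminus\lambda_n$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a local isometry $\phi:\sigma\setminus\lambda\to\sigma$. Small disjoint disks are sent by $\phi_n$ to disjoint disks of the same radii that miss $\lambda_n$. Hence $\phi$ is injective and its image misses $\lambda'$.

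Each component of $\sigma\setminus\lambda'$ is either an ideal triangle, of area $\pi$, or an undivided quadrilateral of $\sigma\setminus\lambda$, of area $2\pi$. By comparing areas, we see that $\phi$ sends the $2g-2$ quadrilaterals into distinct undivided quadrilaterals. So no quadrilateral is divided, and the claim follows.

By \cite[Theorem A]{CF2}, we now have $u_{s_n}Y^2\to Y^2$. Along a subsequence, $u_{s_n}Y$ converges to $Y$ or to $-Y$, the surface with the opposite abelian differential. The first case contradicts Theorem \ref{thm:minimal}. In the second case $-Y\in\Omega(Y)$, and therefore $Y=\lim u_{s_n}(-Y)\in\Omega(Y)$, which is again a contradiction.
\end{proof}

\end{document}
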